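\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsfonts,mathtools}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem*{thmOR}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}_{g,n}}}
\newcommand{\Cq}{\mathcal{C}^{\frac14}_{g,n}}
\DeclareMathOperator{\inj}{inj}

\begin{document}

\title[Upper bounds on the number of small cuspidal eigenvalues]{A short proof of Mondal's upper bounds on the number of small cuspidal eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(S)$ be the number of cuspidal eigenvalues in $(0,\frac14]$ of a finite area hyperbolic surface $S$ of type $(g,n)$. Mondal proved that $N$ is upper semicontinuous on the moduli space $\M_{g,n}$, that $N\le 2g-3$ near $\cup_{i=1}^n\M_{0,3}\cup\M_{g-1,2}$, and that $N\le 2g-2$ near $\M_{0,n+1}\cup\M_{g,1}$. We give a short proof of the three statements. A small cuspidal eigenfunction has a zero on every curve that bounds a punctured disc. By the gradient estimate it is therefore small wherever such a curve is short. This pointwise bound replaces the study of mass distribution over cusps and collars. The proof also gives the bound $N\le 2g-3$, conjectured by Otal and Rosas, near every maximally degenerate surface when $g\ge2$.
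\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \emph{hyperbolic surface} is a noncompact quotient $S=\mathbb H/\Gamma$ of finite area, where $\mathbb H$ is the upper half-plane and $\Gamma\subset\mathrm{PSL}(2,\mathbb R)$ is discrete and torsion-free. It has \emph{type} $(g,n)$ if it is the complement of $n$ points, the \emph{punctures}, in a closed surface $\overline S$ of genus $g$. The Laplace operator of $S$ is induced by $\Delta=y^2(\partial_x^2+\partial_y^2)$. Functions are real valued, and $\|\cdot\|$ is the $L^2$-norm.

\begin{defn}
An \emph{eigenpair} $(\lambda,\phi)$ of $S$ consists of a number $\lambda\ge0$ and a nonzero $\phi\in L^2(S)$ with $\Delta\phi+\lambda\phi=0$. It is \emph{small} if $0<\lambda\le\frac14$, and \emph{cuspidal} if $\phi$ tends to zero at every puncture. The same adjectives apply to $\lambda$ and to $\phi$.
\end{defn}

Below $\frac14$ the spectrum of $-\Delta$ is discrete \cite{I}. List the cuspidal eigenvalues with multiplicity as $\lambda^c_1(S)\le\lambda_2^c(S)\le\cdots$, with $\lambda_k^c(S)=\infty$ if there are fewer than $k$. Let $N(S)$ be the number of small ones. For a disjoint union of surfaces, $N$ is the sum over the components. The basic upper bound makes no distinction between cuspidal and other eigenvalues.

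\begin{thmOR}[Otal--Rosas {\cite[Th\'eor\`eme 2]{O-R}}]
A hyperbolic surface of type $(g,n)$ has at most $2g-2+n$ eigenvalues in $[0,\frac14]$, counted with multiplicity and including $0$.
\end{thmOR}

Otal and Rosas suggested that the punctures should not contribute when only cuspidal eigenvalues are counted.

\medskip
\noindent\textbf{Conjecture.} \emph{If $S$ has genus $g\ge2$, then $N(S)\le 2g-3$.}
\medskip

Huxley \cite{Hu} and Otal \cite{O} showed that $N=0$ in genus $0$ and $1$, and Otal \cite{O} proved the bound $2g-3$ for the multiplicity of a single small cuspidal eigenvalue. The conjecture is listed as open in \cite{B-M-P}, and we do not settle it.

Let $\M_{g,n}$ be the moduli space of surfaces of type $(g,n)$, let $\Mbar$ be its Deligne--Mumford compactification, and put
$$\Cq(k)=\{S\in\M_{g,n}:\lambda_k^c(S)>\tfrac14\}=\{S\in\M_{g,n}:N(S)<k\}.$$
Our aim is a short proof of the main theorem of \cite{M}. In its statement, neighborhoods in $\Mbar$ are understood to be intersected with $\M_{g,n}$.

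\begin{thm}[Mondal]\label{main}
\textbf{(i)} For every $k$, the set $\Cq(k)$ is open in $\M_{g,n}$.

\noindent\textbf{(ii)} $\Cq(2g-2)$ contains a neighborhood of $\cup_{i=1}^n\M_{0,3}\cup\M_{g-1,2}$ in $\Mbar$.

\noindent\textbf{(iii)} $\Cq(2g-1)$ contains a neighborhood of $\M_{0,n+1}\cup\M_{g,1}$ in $\Mbar$.
\end{thm}

We deduce it from a statement about sequences. Say that a simple closed curve in $S$ \emph{encloses punctures} if it bounds a disc in $\overline S$ containing at least one puncture. When a sequence $(S_m)$ in $\M_{g,n}$ converges to $S_\infty\in\Mbar$, the components of $S_\infty$ correspond to the pieces into which the pinched geodesics cut $S_m$ (see \S\ref{surfaces}). Call a component \emph{compressible} if its piece contains a cusp of $S_m$ or is bordered by a pinched geodesic that encloses punctures.

\begin{thm}\label{seq}
Let $S_m\to S_\infty$ in $\Mbar$.

\noindent$(1)$ If every pinched geodesic encloses punctures, in particular if there is none, then $N(S_m)\le N(S_\infty)$ for all large $m$.

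\noindent$(2)$ If $S_\infty$ has $b$ compressible components and at least one further component, compressible or not, then $N(S_m)\le 2g-3+n-b$ for all large $m$.
\end{thm}

\subsection{Relation to earlier work}
The proof in \cite{M} adapts methods of Ji \cite{Ji} and Wolpert \cite{Wo}, and its main difficulty is that $L^2$-mass may escape into the thin part. It estimates Bessel functions in cusps and Fourier coefficients in collars. From these it derives a theorem of Hejhal \cite{H} and a limit theorem involving Eisenstein series. A second Fourier analysis of the collar, followed by a topological lemma, then treats eigenvalues that tend to $\frac14$.

We use the topology first and normalize eigenfunctions by their maximum. The gradient estimate then bounds $|\phi|$ by a multiple of the injectivity radius (Proposition \ref{bound}). This shows at once that limits are nonzero and cuspidal, whether or not the eigenvalues tend to $\frac14$. For (ii) we project test functions away from the cuspidal eigenfunctions, so that escape of mass does not matter. None of the estimates and limit theorems just listed is needed. Apart from standard facts about hyperbolic surfaces and elliptic operators, we quote only the Otal--Rosas theorem, which \cite{M} also uses.

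Several ingredients are not new. Lemma \ref{noncyclic} is due to Otal \cite{O}, and we prove it by a computation that goes back to McKean \cite{McK}. Lemma \ref{zero} is a form of Otal's incompressibility property of nodal domains, and for curves enclosing all the punctures it is the topological lemma of \cite{M}. We prove it in full, without using the graph structure of nodal sets. The final count in (iii) is that of \cite{M}, and so is the idea of combining Buser's test functions \cite{Bu} with the Otal--Rosas theorem in (ii).

Section 2 collects standard material and \S3 proves the pointwise bound. Theorems \ref{seq} and \ref{main} are proved in \S4 and \S5. The limit theorem of \cite{M} is not used, but it has independent interest, and an appendix gives a short proof of it too.

\section{Preliminaries}

\subsection{Convergence of surfaces}\label{surfaces}
We write $\inj$ for the injectivity radius and $S^{[\epsilon,\infty)}=\{\inj\ge\epsilon\}$ for the $\epsilon$-thick part of $S$. We use the usual description of convergence $S_m\to S_\infty$ in $\Mbar$; see \cite[Chapter IV]{Hum}, and compare \cite[Appendix]{R-T-Z}. After passing to a subsequence, there are disjoint simple closed geodesics on $S_m$ whose lengths tend to zero, the \emph{pinched geodesics}, and a diffeomorphism from $S_\infty$ onto their complement. There are no pinched geodesics if $S_\infty\in\M_{g,n}$. Regarding $S_\infty$ in this way as a subset of $S_m$, we have:
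\begin{itemize}
\item[(C1)] On compact subsets of $S_\infty$, the metrics of $S_m$ converge smoothly, and their injectivity radii converge uniformly, to those of $S_\infty$.
\item[(C2)] For each $\epsilon>0$, one compact subset of $S_\infty$ contains $S_m^{[\epsilon,\infty)}$ for all large $m$.
\item[(C3)] There is $\epsilon_0>0$ such that, for large $m$, every simple closed geodesic of $S_m$ shorter than $2\epsilon_0$ is pinched.
\end{itemize}
Each cusp of $S_\infty$ has an embedded horocycle of length one. In $S_m$ this curve surrounds a puncture or is parallel to a pinched geodesic. So a component of $S_\infty$ is compressible exactly when one of these horocycles in it encloses punctures in $S_m$.

\subsection{Convergence of functions}\label{functions}
For functions $f_m$ on $S_m$, we write $f_m\to f$ for uniform convergence on compact subsets of $S_\infty$. The surfaces $S_m$ and $S_\infty$ have the same area. Hence, by (C1), a large compact subset of $S_\infty$ has a complement of small area in $S_m$ for all large $m$. The Cauchy--Schwarz inequality on this complement gives
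\begin{equation}\label{int}
f_m\to f\ \text{ and }\ \sup_m\|f_m\|<\infty\quad\Longrightarrow\quad\int_{S_m}f_m\to\int_{S_\infty}f .
\end{equation}

Suppose that $\Delta\phi_m+\lambda_m\phi_m=0$ on $S_m$ with $0\le\lambda_m\le\frac14$, and that $(\phi_m)$ is bounded in $L^2$ on each compact subset of $S_\infty$. By interior elliptic estimates and the Arzel\`a--Ascoli theorem, a subsequence of $(\lambda_m,\phi_m)$ converges, smoothly on compact sets, to a pair $(\lambda,\phi)$ with $\Delta\phi+\lambda\phi=0$ on $S_\infty$. The limit $\phi$ may be zero.

\subsection{An identity on discs and annuli}
Let $U\subset S$ be open and connected, and suppose that the image of $\pi_1(U)$ in $\pi_1(S)$ is cyclic, possibly trivial. Then $U$ lifts isometrically to $\mathbb H/\langle A\rangle$, where after conjugation $A(z)=\alpha z+\beta$. The vector field $X=y\partial_y$ is $A$-invariant, so it is defined on $U$. It has length $1$ and divergence $-1$. For a Lipschitz function $v$ with compact support in $U$ we therefore have $2\int v\langle\nabla v,X\rangle=\int v^2$, and so
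\begin{equation}\label{mck}
\|\nabla v-\tfrac12vX\|^2=\|\nabla v\|^2-\tfrac14\|v\|^2 .
\end{equation}

\section{Small cuspidal functions over thin parts}

In this section $(\lambda,\phi)$ is a small cuspidal eigenpair of a connected hyperbolic surface $S$. A \emph{nodal domain} is a component of $\{\phi\ne0\}$.

\subsection{Zeros on curves that enclose punctures}
First note that \emph{$\phi$ takes both signs in every neighborhood of a puncture}. Indeed, its mean $a(y)$ over the horocycle at height $y$ satisfies $y^2a''+\lambda a=0$. Thus $a$ is a combination of $y^s$ and $y^{1-s}$ with $\frac12<s<1$, or of $y^{1/2}$ and $y^{1/2}\log y$. Since $a(y)\to0$ as $y\to\infty$, we get $a=0$. On the other hand $\phi$ is real analytic, so it does not vanish on any open set.

\begin{lem}\label{noncyclic}
If $\Omega$ is a nodal domain of $\phi$, then the image of $\pi_1(\Omega)$ in $\pi_1(S)$ is neither trivial nor cyclic.
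\end{lem}

\begin{proof}
Suppose otherwise, and assume that $\phi>0$ on $\Omega$. For $t>0$ define $v_t=\max(\phi-t,0)$ on $\Omega$. It has compact support in $\Omega$ because $\phi$ is cuspidal. The eigenvalue equation gives $\|\nabla v_t\|^2=\lambda\int_\Omega\phi v_t$. By \eqref{mck},
$$\|\nabla v_t-\tfrac12v_tX\|^2\le\frac14\int_\Omega(\phi-v_t)v_t\le\frac t4\int_\Omega\phi .$$
Letting $t\to0$ and using Fatou's lemma, we find $\nabla\phi=\frac12\phi X$ on $\Omega$. This fails at a point where $\phi|_\Omega$ attains its maximum.
\end{proof}

\begin{lem}\label{zero}
The function $\phi$ has a zero on every simple closed curve that encloses punctures.
\end{lem}

\begin{proof}
Suppose that $\phi$ has no zero on a simple closed curve $c_1$ bounding an open disc $D_1\subset\overline S$ that contains a puncture. Near this puncture $\phi$ takes both signs, so $D_1$ meets a nodal domain $\Omega_2$ whose sign is opposite to that of $\phi$ on $c_1$. Since $\Omega_2$ misses $c_1$, it lies in $D_1$. By Lemma \ref{noncyclic}, $\Omega_2$ contains a loop that is not contractible in $S$. Putting this loop in general position and splitting it at its double points, we get a simple such loop $c_2$. It bounds a disc $D_2$ with $\overline{D_2}\subset D_1$, and $D_2$ must contain a puncture.

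Repeating the step gives nested discs $D_1\supset D_2\supset\cdots$ whose boundaries $c_j$ lie in nodal domains $\Omega_j$ of alternating signs. There are finitely many punctures, so for some $j$ the annulus $D_j\setminus\overline{D_{j+2}}$ contains none. The domain $\Omega_{j+1}$ meets this annulus and, because of its sign, misses both boundary curves. Hence $\Omega_{j+1}$ lies in an annulus in $S$, contrary to Lemma \ref{noncyclic}.
\end{proof}

\begin{cor}[Huxley, Otal]\label{sphere}
If $S$ has genus $0$, then $N(S)=0$.
\end{cor}

\begin{proof}
A small circle around a point where $\phi\ne0$ carries no zero of $\phi$. But its exterior in the sphere $\overline S$ is a disc containing the punctures.
\end{proof}

\subsection{The pointwise bound}

\begin{prop}\label{bound}
Let $\epsilon_0>0$, and suppose that every simple closed geodesic of $S$ shorter than $2\epsilon_0$ encloses punctures. Then
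$$|\phi(p)|\le C\,\inj(p)\,\max_S|\phi|\qquad\text{for all }p\in S,$$
where $C$ depends only on $\epsilon_0$.
\end{prop}

\begin{proof}
We have $|\Delta\phi|\le\frac14\max|\phi|$. The interior gradient estimate for Poisson's equation \cite[Theorem 3.9]{G-T}, applied to the lift of $\phi$ on unit balls of $\mathbb H$, gives $|\nabla\phi|\le C_0\max|\phi|$ with an absolute constant $C_0$. Put $C=\max(C_0,1/\epsilon_0)$. There is nothing to prove if $\inj(p)\ge\epsilon_0$.

Let $\inj(p)<\epsilon_0$. A shortest noncontractible loop $c$ at $p$ is simple and has length $2\inj(p)$. It is freely homotopic to a loop around a puncture or to a simple closed geodesic shorter than $2\epsilon_0$. In both cases $c$ is contractible in $\overline S$, so it bounds a disc there. This disc contains a puncture, since $c$ is not contractible in $S$. By Lemma \ref{zero}, $\phi$ has a zero within distance $\inj(p)$ of $p$, and the gradient bound finishes the proof.
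\end{proof}

\section{Proof of Theorem \ref{seq}}

Suppose that $N(S_m)\ge k$ along a subsequence; we have to bound $k$. Choose small cuspidal eigenpairs $(\lambda^i_m,\phi^i_m)$ of $S_m$, $1\le i\le k$, with pairwise orthogonal eigenfunctions. With either of the normalizations below, \S\ref{functions} allows us to assume that they converge to pairs $(\lambda^i,\phi^i)$ on $S_\infty$.

\subsection{Proof of (1)}
Normalize by $\max|\phi^i_m|=1$. By (C3) and Proposition \ref{bound},
$$|\phi_m^i|\le C\inj\quad\text{on }S_m,$$
with $C$ independent of $m$. So the maximum is attained in $S_m^{[1/C,\infty)}$, and $\phi^i\ne0$ by (C2). By (C1) the inequality passes to the limit, so $\phi^i$ tends to zero at every puncture of $S_\infty$. The maximum principle then excludes $\lambda^i=0$. Finally, \eqref{int} applied to the products $\phi^i_m\phi^j_m$ shows that the $\phi^i$ are pairwise orthogonal. Hence $k\le N(S_\infty)$.\qed

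\subsection{Proof of (2)}
Now normalize by $\|\phi^i_m\|=1$. Then $\|\phi^i\|\le1$ and $\|\nabla\phi^i\|^2\le\lambda^i$. Let $Y_1,\dots,Y_b$ be the given compressible components, and let $Y_0\neq\emptyset$ be the union of the others. We claim that
\begin{equation}\label{mean}
\int_{Y_j}\phi^i=0\qquad(1\le i\le k,\ \ 0\le j\le b).
\end{equation}
Let $j\ge1$. If $\lambda^i>0$, then $\phi^i|_{Y_j}$ is zero or an eigenfunction with positive eigenvalue, so it is orthogonal to the constants. If $\lambda^i=0$, then $\phi^i$ is constant on $Y_j$. By Lemma \ref{zero}, each $\phi^i_m$ has a zero on one of the horocycles of length one in $Y_j$, so the constant is $0$. The case $j=0$ follows, because $\int_{S_\infty}\phi^i=\lim\int_{S_m}\phi^i_m=0$ by \eqref{int}.

By \eqref{mean}, every nonzero linear combination $u$ of the indicator functions of $Y_0,\dots,Y_b$ satisfies
\begin{equation}\label{test}
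\|\nabla u\|^2<\frac14\Big(\|u\|^2-\sum_{i=1}^k\langle u,\phi^i\rangle^2\Big).
\end{equation}
This says that a quadratic form on $\mathbb R^{b+1}$ is positive definite, which is an open condition. Since $S_\infty$ is complete, we can approximate the indicator functions in $H^1$ by functions $u_j\in C_c^\infty(Y_j)$, so closely that \eqref{test} holds for all nonzero $u$ in the span of $u_0,\dots,u_b$. The supports are compact, so for large $m$ it also holds on $S_m$, with $\phi^i_m$ in place of $\phi^i$.

Fix such an $m$ and put $u'=u-\sum_i\langle u,\phi^i_m\rangle\phi^i_m$. For $u\neq0$ we get
$$\|\nabla u'\|^2=\|\nabla u\|^2-\sum_i\lambda^i_m\langle u,\phi_m^i\rangle^2\le\|\nabla u\|^2<\tfrac14\|u'\|^2 .$$
In particular $u'\ne0$, so the functions $u'$ form a space of dimension $b+1$. By the min-max principle, $-\Delta$ has at least $b+1$ eigenvalues in $[0,\frac14)$ on the orthogonal complement of $\phi^1_m,\dots,\phi^k_m$. The Otal--Rosas theorem gives $k+b+1\le 2g-2+n$.\qed

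\section{Proof of Theorem \ref{main}}

Since $\Mbar$ is metrizable, it is enough to bound $N(S_m)$ for large $m$ whenever $S_m$ converges to a point $S_\infty$ of the set in question.

\subsection{Proof of (i)}
If $S_\infty\in\Cq(k)$, then no geodesic is pinched. Theorem \ref{seq}(1) gives $N(S_m)\le N(S_\infty)<k$.\qed

\subsection{Proof of (ii)}
Here $S_\infty$ consists of $n$ thrice punctured spheres and a surface $Y$ of type $(g-1,2)$. It suffices to show that at least $n$ of these $n+1$ components are compressible, for then Theorem \ref{seq}(2) gives $N(S_m)\le2g-3$. This is clear if each sphere carries a puncture of $S_m$. The following count covers every way of joining the components.

Suppose that at least two components are not compressible. Truncate all such components along their horocycles of length one, and let $W\subset\overline{S_m}$ be the resulting compact surface. No curve of $\partial W$ bounds a disc in $\overline{S_m}$, since it neither encloses punctures nor is contractible in $S_m$. So $\partial W$ cuts $\overline{S_m}$ into pieces with nonpositive Euler characteristics, whose sum is $2-2g$. If $Y$ is not compressible, then already $\chi(W)\le(2-2g)-1$. If $Y$ is compressible, then $\chi(W)\le-2$, and the piece containing $Y$ has genus at least $g-1$ and nonempty boundary, hence Euler characteristic at most $3-2g$. In both cases the sum is at most $1-2g$, a contradiction.\qed

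\subsection{Proof of (iii)}
Here $S_\infty=Y\sqcup Z$ with $Y\in\M_{g,1}$ and $Z\in\M_{0,n+1}$. The only pinched geodesic bounds a disc containing all $n$ punctures. By the Otal--Rosas theorem, $Y$ has at most $2g-1$ eigenvalues in $[0,\frac14]$. One of them is $0$, so $N(Y)\le2g-2$. By Corollary \ref{sphere}, $N(Z)=0$. Theorem \ref{seq}(1) gives $N(S_m)\le2g-2$.\qed

\begin{rem}
Let $g\ge2$ and let $S_\infty$ be maximally degenerate, that is, a union of $2g-2+n$ thrice punctured spheres. The count in the proof of (ii) gives $\chi(W)\ge2-2g$, so at least $n$ of the spheres are compressible. By Theorem \ref{seq}(2) with $b=n$, the Otal--Rosas conjecture holds in a neighborhood of every such point of $\Mbar$.
\end{rem}

\appendix
\section{Limits of normalized eigenpairs}

The identity \eqref{mck} also yields the second theorem of \cite{M}. Nothing above depends on this appendix.

\begin{thm}[Mondal]
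Let $S_m\to S_\infty$ in $\Mbar$, and let $(\lambda_m,\phi_m)$ be small cuspidal eigenpairs of $S_m$ with $\|\phi_m\|=1$ and $\lambda_m\to\lambda_\infty$.

\noindent$(1)$ If, for some $\epsilon>0$, the norm of $\phi_m$ on $S_m^{[\epsilon,\infty)}$ does not tend to zero, then a subsequence of $(\phi_m)$ converges to a $\lambda_\infty$-eigenfunction of $S_\infty$.

\noindent$(2)$ Otherwise $S_\infty\notin\M_{g,n}$ and $\lambda_\infty=\frac14$. Moreover there are $K_m\to\infty$ such that a subsequence of $(K_m\phi_m)$ converges to a nonzero solution of $\Delta\psi+\frac14\psi=0$ that grows at most polynomially in the height $y$ in each cusp.
\end{thm}

It is classical that such a solution $\psi$ is a linear combination of the Eisenstein series at $s=\frac12$, their $s$-derivatives there, and possibly a cuspidal eigenfunction \cite[\S3]{Wo}. Quoting this fact, as \cite{M} does, gives the form of (2) stated there.

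\begin{proof}
In case (1), take a subsequence along which these norms are bounded below and $\phi_m$ converges. The limit has norm at most $1$, and it is nonzero by (C2).

In case (2), interior estimates give $\phi_m\to0$. If $S_\infty\in\M_{g,n}$, then by Proposition \ref{bound} the maximum of $|\phi_m|$ is attained in a fixed compact set. So it tends to zero, contrary to $\|\phi_m\|=1$.

Let $T_m$ be the union of the cusps of $S_m$ and the collars of the pinched geodesics, all taken with boundary curves of length one. These are disjoint annuli \cite[Chapter 4]{Bu}. Let $r$ be the distance to $S_m\setminus T_m$. On a cusp or a half-collar the metric is $dr^2+\ell(r)^2d\theta^2$ with $\theta\in\mathbb R/\mathbb Z$. Here $\ell(r)=e^{-r}$, or $\ell(r)=\cosh(L-r)/\cosh L$ with $r\le L$. In both cases
$$e^{-r}\le\ell(r)\le2e^{-r}.$$
By (C3) and the thick/thin decomposition, $\{r\le1\}\subset S_m^{[\epsilon,\infty)}$ for some $\epsilon$ independent of $m$. So the norm $a_m>0$ of $\phi_m$ on $\{r\le1\}$ tends to zero.

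Put $\eta=\min(r,1)$ and $v=\eta\phi_m\in H^1_0(T_m)$. Testing the eigenvalue equation against $\eta^2\phi_m$ gives $\|\nabla v\|^2=\lambda_m\|v\|^2+\|\phi_m\nabla\eta\|^2$. By density, \eqref{mck} applies to $v$ on each annulus. With $G=|\nabla v-\frac12vX|$ it yields
$$(\tfrac14-\lambda_m)\|v\|^2+\|G\|^2=\|\phi_m\nabla\eta\|^2\le a_m^2 .$$
Since $\|v\|^2\ge1-a_m^2$, we get $\lambda_\infty=\frac14$.

Next, $|\partial_rv|\le\frac12|v|+G$ and $v(0,\theta)=0$. The inequalities of Gronwall and Cauchy--Schwarz give
$$v(r,\theta)^2\le\Big(\int_0^re^{(r-t)/2}G(t,\theta)\,dt\Big)^2\le re^r\int_0^rG(t,\theta)^2\ell(t)\,dt .$$
Multiplying by $\ell(r)$ and integrating, we find $\int_{\{r\le R\}}v^2\le R^2a_m^2$. On $T_m$ we have $\inj\le\ell(r)/2\le e^{-r}$. So, with $K_m=1/a_m$,
$$\int_{\{\inj>e^{-R}\}}(K_m\phi_m)^2\le1+R^2\qquad\text{for all }R>0 .$$
By \S\ref{functions}, a subsequence of $(K_m\phi_m)$ converges to a solution $\psi$, which obeys the same bound. It is nonzero by (C2), since $K_m\phi_m$ has norm one on $\{r\le1\}$. A unit ball of $\mathbb H$ centered at height $y$ covers its image in a cusp $O(y)$ times, so interior estimates give $\psi=O(y^{1/2}\log y)$.
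\end{proof}

\end{document}
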